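# Secrecy Sum Rate Bounds for the Gaussian Many-to-One Interference Channel: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

He and Yener bounded the secrecy sum rate of the $K$-user Gaussian many-to-one interference channel from below and from above, for arbitrary gains and powers. Their lower bound uses up to $2K$ layers of nested lattice codes, and their upper bound uses the generalized entropy power inequality. We prove both bounds without these tools. For the lower bound, each user has one uniform scalar constellation, and the interfered user fills one block of its binary digits with noise. For the upper bound, a noisy copy of the interference is built from the outputs of the other receivers. Both proofs give slightly stronger statements. In particular, the additive loss in the lower bound drops from order $K^2\log K$ to order $K$.

## I. INTRODUCTION

In a many-to-one interference channel, $K-1$ users have clean links to their receivers, and all of them are heard by receiver $K$. If their messages must be kept from that receiver, then transmitter $K$ has two tasks. It carries a message of its own, and it helps to mask the other users.

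Reference [1] gives a lower and an upper bound on the secrecy sum rate of this channel for all gains, extending the strong interference results of [2]. We know of no later proof of these bounds. The scheme in [1] follows the layering that Bresler, Parekh and Tse [3] designed for the channel without secrecy. It cuts the received power range wherever the signal of some user begins or ends, and places a high-dimensional nested lattice code in each layer. The analysis needs lattices that are good for both covering and coding, error bounds in non-Gaussian noise, successive cancellation, and a wiretap code for each layer. The converse in [1] needs the entropy power inequality for subset sums [4].

In this work, we note that no receiver has to decode or cancel any interference. The sum rate is a single-letter expression, and for scalar inputs it can be estimated by counting. We scale the constellations so that the integer part of the interference lies in one window of $w$ binary digits, apart from a carry. User $K$ sends noise $J$ in those of its digits that fall inside the window, and data $U$ in the others. Up to terms depending only on $K$, its rate is $H(U)$ and the leakage is $w-H(J)$. The net contribution is $H(U)+H(J)-w$. Since $H(U)+H(J)$ is the total number of digits of user $K$, the position of the window does not matter, and one calculation covers all interference regimes.

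For the converse, we add enough noise to the interference that it can be simulated from the outputs of receivers $1,\dots,K-1$. The maximum entropy property of the Gaussian distribution then suffices.

The ingredients have earlier sources.

- Letting user $K$ jam at some signal levels and communicate at others is the idea of [1], and the description by binary digits is the deterministic model used in [3]. Jamming with aligned scalar constellations appears in [5], [6].
- Constant-gap estimates for scalar inputs go back to Ozarow and Wyner [7]. References [8], [9] use discrete inputs and treat interference as noise in channels without secrecy.
- Lemma 1 is Wyner's soft covering lemma [10], proved by the Jensen argument of [11], [12]. Lemma 2 is a sum rate statement of the kind known for multiple access wiretap channels [13], [14].
- Lemma 4 is essentially [1, Lemma 6], with a shorter derivation. The coupling that follows it is a Sato-type argument [15], as used for multi-antenna wiretap channels in [16].

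Our contribution is the single-window construction with its analysis, and the choice of coupling in the converse. Every lemma is proved below. Besides basic information inequalities and the law of large numbers, we assume only the point-to-point random coding theorem.

Section II fixes the model and Section III states the bounds. The lower bound is proved in Section IV and the upper bound in Section V. Section VI concludes.

## II. THE GAUSSIAN MANY-TO-ONE INTERFERENCE CHANNEL WITH CONFIDENTIAL MESSAGES

### A. Model

As in [1], there are $K\ge3$ users, and the outputs are

$$Y_k=X_k+Z_k\quad(k<K),\qquad Y_K=X_K+\sum_{k<K}\sqrt{a_k}\,X_k+Z_K. \tag{1}$$

Here $a_k\ge0$, and the noises are standard Gaussian, independent across receivers and time. The messages $W_1,\dots,W_K$ are independent and uniform. Each encoder may use private randomness, and user $k$ satisfies $\frac1n\sum_{t=1}^nE[X_{k,t}^2]\le P_k+o(1)$ over $n$ channel uses.

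Bold letters collect the first $K-1$ users, so that $\mathbf W=(W_1,\dots,W_{K-1})$, and likewise for $\mathbf X$ and $\mathbf Y$. Each receiver $k$ must recover $W_k$ with vanishing error probability. The secrecy constraint is

$$I(\mathbf W;Y_K^n)=o(n). \tag{2}$$

### B. Metric

The rate of user $k$ is $R_k=\lim_n\frac1nH(W_k)$. We write $R_\Sigma^s$ for the supremum of $\sum_{k=1}^KR_k$ under the above constraints. The secure degree of freedom is the limit superior of $R_\Sigma^s/(\frac12\log P)$ as $P_1=\dots=P_K=P\to\infty$.

Logarithms are to base 2. We put $C(x)=\frac12\log(1+x)$ and $\log^+x=\log\max\{1,x\}$.

## III. MAIN RESULTS

**1) Secrecy Sum Rate:** Define

$$b=\max\Big\{1,\min_{k<K}a_k\Big\},\qquad \Delta=\frac12\log^+\frac{\max_{k<K}a_kP_k}{b}. \tag{3}$$

*Theorem 1:* For all gains and powers,

$$R_\Sigma^s\ge\sum_{k=1}^K\frac12\log^+P_k-\Delta-g(K),\qquad g(K)=4K+2\log K+4. \tag{4}$$

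*Theorem 2:* For all gains and powers,

$$R_\Sigma^s\le\sum_{k=1}^KC(P_k)-C\left(\frac{\sum_{k<K}a_kP_k}{\max\{1,\sum_{k<K}a_k\}}\right). \tag{5}$$

These statements imply Theorems 1 and 2 of [1]. The lower bound there is (4) with $g(K)$ replaced by

$$f(K)=(2K-1)\Big(\frac{K-1}2+\frac{K+1}2\log K\Big)+\frac12\log K.$$

For $K\ge3$ we have $2K-1\ge5$ and $\log K\ge\frac32$. Hence $f(K)-2\log K\ge(25K-7)/4\ge4K+4$, that is, $f(K)\ge g(K)$. The upper bound there is (5) with the denominator $(K-1)c$, where $c=\max\{1,a_1,\dots,a_{K-1}\}$. That denominator is at least as large as ours.

*Remark 1:* The quantity $b$ uses the smallest cross gain, in agreement with the index defined in [1, (10)] and with the bound derived in [1, (131)]. The denominator in [1, (11)] must be read in this way, since the statement is false if the gain of the user maximizing $a_kP_k$ is used instead. To see this, take $K=3$, $a_1=1$, $a_2=2P$, $P_1=P_3=P$ and $P_2=1$, with $P$ large. That reading would give $R_\Sigma^s\ge\log P-f(3)$. However, $R_2\le\frac12$, and giving $X_2^n$ to receiver 3 yields the multiple access bound $R_1+R_3\le C(2P)$.

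**2) Secure Degree of Freedom:** Suppose that some $a_k$ is positive and all powers equal $P$. Both bounds are then $\frac{K-1}2\log P+O(1)$, so the secure degree of freedom is $K-1$, as found in [1].

**3) Constant Gap Results:** The next statement contains both cases of [1, Corollary 1].

*Corollary 1:* If all $a_k$ are at most 1, or all $a_k$ are equal, then the bounds (4) and (5) differ by at most $\frac K2+\frac12\log(K-1)+g(K)$.

*Proof:* In both cases $c=b$. So the term subtracted in (5) is at least $\Delta-\frac12\log(K-1)$. Moreover, $C(P_k)\le\frac12\log^+P_k+\frac12$. ∎

## IV. ACHIEVABLE SCHEME

### A. Some Useful Results

The first two lemmas reduce the problem to one channel use. The third bounds the effect of noise on an integer.

*Lemma 1:* Let $X$ be a finite-valued input to a memoryless channel with output $O$. Let $B$ be a list of $M\ge2^{nI(X;O)}$ words of length $n$, with all letters drawn independently according to the law of $X$. If a uniformly chosen entry $X^n$ of $B$ is sent, then $I(B;O^n)=o(n)$.

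*Proof:* Put $r(x^n,o^n)=\prod_tp(x_t|o_t)/p(x_t)$. Given $B=(X^n(1),\dots,X^n(M))$, the law of $O^n$ has density $\frac1M\sum_jr(X^n(j),\cdot)$ with respect to its marginal law. An entry that is not sent is independent of $(X^n,O^n)$, so its term in this sum has conditional mean 1. Jensen's inequality gives

$$I(B;O^n)\le E\log\Big(1+\frac{r(X^n,O^n)}M\Big)\le1+E\big|\log r(X^n,O^n)-nI(X;O)\big|.$$

Here $\log r(X^n,O^n)$ is a sum of $n$ i.i.d. integrable terms with mean $I(X;O)$. The right side is therefore $o(n)$, by the law of large numbers in $L^1$. ∎

*Lemma 2:* Let $X_1,\dots,X_{K-1},U,J$ be independent finite-valued real random variables, and put $X_K=U+J$. If $X_k^2\le P_k$ always holds for each $k\le K$, then

$$R_\Sigma^s\ge\sum_{k<K}I(X_k;Y_k)+I(U;Y_K)-I(\mathbf X;Y_K|U). \tag{6}$$

*Proof:* For $k<K$, let $O_k=(Y_K,U,X_1,\dots,X_{k-1})$ and $L_k=I(X_k;O_k)$. By independence and the chain rule, $\sum_{k<K}L_k=I(\mathbf X;Y_K|U)$. Fix $\varepsilon>0$. It suffices to achieve the rates

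$$R_k=\max\{0,I(X_k;Y_k)-L_k-\varepsilon\}\quad(k<K),\qquad R_K=\max\{0,I(U;Y_K)-\varepsilon\}.$$

Give user $k$ a set of $\lceil2^{nR_k}\rceil$ messages, and draw all codeword letters independently.

- For each message of user $k<K$, draw a bin of $\lceil2^{nL_k}\rceil$ words from the law of $X_k$. The user sends a uniformly chosen entry of the bin $B_k$ that belongs to $W_k$.
- For each message of user $K$, draw one word from the law of $U$. The user sends the word $U^n$ that belongs to $W_K$, plus a fresh i.i.d. sequence $J^n$.

The power constraints hold in every channel use. Let $\mathcal C$ denote all the codebooks. When $\mathcal C$ is regarded as random, the pairs $(B_k,X_k^n)$ for $k<K$ and the sequences $U^n$ and $J^n$ are mutually independent. Each of $X_k^n$, $U^n$, $J^n$ is i.i.d. Hence $X_k^n\to Y_k^n$, $U^n\to Y_K^n$ and $X_k^n\to O_k^n$ are memoryless channels, each independent of the codebook that feeds it.

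The random coding theorem says that an i.i.d. codebook with rate below the mutual information of a memoryless channel has vanishing average error probability. It applies to every user with $R_k>0$. A user with $R_k=0$ has only one message. Thus all error probabilities vanish on average over $\mathcal C$.

For the leakage, we have

$$\begin{aligned}
I(\mathbf W;Y_K^n|\mathcal C)&\le I(\mathbf W,\mathcal C;Y_K^n|U^n)\\
&=I(B_1,\dots,B_{K-1};Y_K^n|U^n)\\
&\le\sum_{k<K}I(B_k;O_k^n,B_1,\dots,B_{k-1})\\
&=\sum_{k<K}I(B_k;O_k^n).
\end{aligned} \tag{7}$$

The first line holds because $\mathbf W$ is independent of $(\mathcal C,U^n)$. The second holds because, given $U^n$, the output depends on $(\mathbf W,\mathcal C)$ only through the selected bins. The third follows from the chain rule. The fourth holds because, given $X_1^n,\dots,X_{k-1}^n$, the earlier bins are independent of $(B_k,U^n,Y_K^n)$.

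By Lemma 1, the last sum is $o(n)$. So the sum of the $K$ error probabilities and the leakage per channel use tends to zero on average over $\mathcal C$. It therefore tends to zero for some sequence of fixed codebooks. ∎

*Lemma 3:* Let $N$ take finitely many integer values. Let $\Theta$ be a real random variable, possibly dependent on $N$, with $E|\Theta|\le1.8$. Then $H(N|N+\Theta)\le4$.

*Proof:* Put $G=\lfloor\Theta+\frac12\rfloor$. Then $N=\lfloor N+\Theta+\frac12\rfloor-G$, so $H(N|N+\Theta)\le H(G)$. The numbers $2^{-|j|}/3$, $j\in\mathbb Z$, form a probability distribution. Nonnegativity of relative entropy gives $H(G)\le\log3+E|G|\le\log3+2.3<4$. ∎

### B. Single-Window Coding Scheme

Let $m_k=\lceil\frac12\log^+P_k\rceil$, and let $N_1,\dots,N_K$ be independent, with $N_k$ uniform on $\{0,\dots,2^{m_k}-1\}$. Then $N_k\le2\sqrt{P_k}$. This includes the case $P_k\le1$, in which $N_k=0$.

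For $k<K$, choose $d_k\in(\frac12,1]$ so that $d_k\sqrt{a_k}=2^{\lfloor\frac12\log a_k\rfloor}$, with $d_k=1$ if $a_k=0$. Put $d_K=1$. The inputs are

$$X_k=d_kN_k-\sqrt{P_k},$$

and they satisfy $X_k^2\le P_k$. The constant shifts do not affect any mutual information, so we omit them from now on. The channel becomes

$$Y_k=d_kN_k+Z_k\quad(k<K),\qquad Y_K=N_K+S+Z_K,\qquad S=\sum_{k<K}d_k\sqrt{a_k}\,N_k.$$

The *window* consists of the binary digits of weights $2^\ell,\dots,2^{\ell+w-1}$, where

$$\ell=\lfloor\tfrac12\log b\rfloor,\qquad w=\lceil\Delta\rceil+2.$$

Write $N_K=U+J$, where $J$ is the part of the binary expansion of $N_K$ inside the window and $U$ is the part outside it. Either part may be identically zero. The digits of $N_K$ are independent, so $U$ and $J$ are independent and

$$H(U)+H(J)=m_K. \tag{8}$$

The interference has two properties.

1. The integer $\lfloor S\rfloor$ is a multiple of $2^\ell$. This is trivial if $\ell=0$. Otherwise every $a_k\ge b$, so every coefficient $d_k\sqrt{a_k}$ is a multiple of $2^\ell$.
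2. Each of the $K-1$ terms of $S$ is nonnegative and at most $2\sqrt{a_kP_k}\le2^{\Delta+1}\sqrt b<2^{\ell+w}$.

Set $T=J+\lfloor S\rfloor$ and $F=S-\lfloor S\rfloor$. These properties give

$$Y_K=U+T+(F+Z_K),\qquad T\in2^\ell\cdot\{0,1,\dots,K2^w-1\},\qquad0\le F<1. \tag{9}$$

It remains to estimate the three terms of (6).

*1) Decoding:* Recall that $E|Z_k|=\sqrt{2/\pi}<0.8$. For $k<K$, Lemma 3 with $\Theta=Z_k/d_k$ gives

$$I(X_k;Y_k)\ge m_k-4. \tag{10}$$

At receiver $K$, Lemma 3 with $\Theta=F+Z_K$ gives $H(U+T|Y_K)\le4$. By (9), the carry $Q=\lfloor T/2^{\ell+w}\rfloor$ takes at most $K$ values, and all nonzero digits of $T-2^{\ell+w}Q$ lie in the window. All nonzero digits of $U$ lie outside it. So $U$ is obtained from $U+T$ by subtracting $2^{\ell+w}Q$ and setting the window digits to zero. Hence $H(U|U+T)\le\log K$, and

$$I(U;Y_K)\ge H(U)-\log K-4. \tag{11}$$

*2) Secrecy Rate Computation:* The variable $U$ is independent of $(\mathbf X,J,Z_K)$. Given $\mathbf X$, the variables $T$ and $F+Z_K$ are independent, and $T$ is a translate of $J$. Therefore

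$$\begin{aligned}
I(\mathbf X;Y_K|U)&=I(\mathbf X;T+F+Z_K)\\
&\le I(\mathbf X;T)+I(\mathbf X;F+Z_K)\\
&\le H(T)-H(J)+C(1)\\
&\le w+\log K-H(J)+\tfrac12.
\end{aligned} \tag{12}$$

The third line uses that $F$ is a function of $\mathbf X$ with $F^2\le1$. The last line counts the values of $T$ in (9).

*Proof of Theorem 1:* Insert (10), (11) and (12) into (6), and use (8). This gives

$$R_\Sigma^s\ge\sum_{k=1}^Km_k-w-4K-2\log K-\tfrac12.$$

Since $m_k\ge\frac12\log^+P_k$ and $w\le\Delta+3$, we obtain (4). ∎

## V. UPPER BOUND ON THE SECRECY SUM RATE

Fix any sequence of codes that meets the constraints of Section II, and let $V=\sum_{k<K}\sqrt{a_k}X_k+Z_K$.

*Lemma 4:*

$$n\sum_{k=1}^KR_k\le nC(P_K)+I(\mathbf W;\mathbf Y^n)-I(\mathbf W;V^n)+o(n). \tag{13}$$

*Proof:* Since $X_K^n$ is independent of $(\mathbf W,V^n)$, we have $I(\mathbf W;Y_K^n|X_K^n)=I(\mathbf W;V^n)$. Expanding $I(\mathbf W,X_K^n;Y_K^n)$ in both orders gives

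$$I(X_K^n;Y_K^n)+I(\mathbf W;V^n)=I(\mathbf W;Y_K^n)+I(X_K^n;Y_K^n|\mathbf W).$$

The first term on the right is $o(n)$ by (2). Revealing $\mathbf X^n$ bounds the second by $I(X_K^n;X_K^n+Z_K^n)\le nC(P_K)+o(n)$. Now apply Fano's inequality, which gives $nR_K\le I(X_K^n;Y_K^n)+o(n)$ and $n\sum_{k<K}R_k\le I(\mathbf W;\mathbf Y^n)+o(n)$. ∎

*Proof of Theorem 2:* Put $\alpha=\sum_{k<K}a_k$ and fix $s>\max\{1,\alpha\}$. With a new independent standard Gaussian noise $\tilde Z$, define

$$\tilde V=\sum_{k<K}\sqrt{a_k}\,Y_k+\sqrt{s-\alpha}\,\tilde Z.$$

This equals $\sum_{k<K}\sqrt{a_k}X_k$ plus Gaussian noise of variance $s>1$. It is thus a stochastically degraded version of $V$, and $I(\mathbf W;\tilde V^n)\le I(\mathbf W;V^n)$. Also, $\mathbf W\to\mathbf X^n\to\mathbf Y^n\to\tilde V^n$ is a Markov chain. Hence

$$\begin{aligned}
I(\mathbf W;\mathbf Y^n)-I(\mathbf W;V^n)&\le I(\mathbf W;\mathbf Y^n|\tilde V^n)\le I(\mathbf X^n;\mathbf Y^n|\tilde V^n)\\
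&=h(\mathbf Y^n|\tilde V^n)-h(\mathbf Y^n|\tilde V^n,\mathbf X^n).
\end{aligned} \tag{14}$$

Let a star denote one channel use with independent inputs $X_k^*\sim\mathcal N(0,P_k)$. The last entropy in (14) involves only the noises, so it equals $nh(\mathbf Y^*|\tilde V^*,\mathbf X^*)$. It is finite because $s>\alpha$.

For the other entropy, choose the vector $\beta$ so that $\mathbf Y^*-\beta\tilde V^*$ is independent of $\tilde V^*$. At time $t$, the vector $\mathbf Y_t-\beta\tilde V_t$ is a fixed linear function of $\mathbf X_t$ plus independent noise. The users are independent, so the time-averaged covariance of $\mathbf X_t$ is diagonal, with entries at most $P_k+o(1)$. The time-averaged covariance of $\mathbf Y_t-\beta\tilde V_t$ is therefore at most the covariance of $\mathbf Y^*-\beta\tilde V^*$ in the positive semidefinite order, up to $o(1)$. The Gaussian maximum entropy bound and the concavity of $\log\det$ give

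$$h(\mathbf Y^n|\tilde V^n)\le\sum_{t=1}^nh(\mathbf Y_t-\beta\tilde V_t)\le nh(\mathbf Y^*-\beta\tilde V^*)+o(n)=nh(\mathbf Y^*|\tilde V^*)+o(n).$$

So (14) is at most $nI(\mathbf X^*;\mathbf Y^*|\tilde V^*)+o(n)$. By the Markov chain,

$$I(\mathbf X^*;\mathbf Y^*|\tilde V^*)=I(\mathbf X^*;\mathbf Y^*)-I(\mathbf X^*;\tilde V^*)=\sum_{k<K}C(P_k)-C\Big(\frac1s\sum_{k<K}a_kP_k\Big).$$

Substitute this into (13), divide by $n$ and let $n\to\infty$. Letting $s$ decrease to $\max\{1,\alpha\}$ gives (5). ∎

## VI. CONCLUSION

We have proved the two secrecy sum rate bounds of He and Yener for all gains and powers, and recovered their results on the secure degree of freedom and the constant gap. The lower bound needs one random codebook per user and a count of the values taken in one window of binary digits. The upper bound needs one degraded copy of the interference. As in [1], the gap between the two bounds may depend on the gains outside the cases of Corollary 1.
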